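\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vO}{\mathcal O}
\newcommand{\vT}{\mathcal T}
\newcommand{\vG}{\mathcal G}
\newcommand{\vK}{\mathcal K}
\newcommand{\vD}{\mathcal D}
\newcommand{\co}{\mathrm{co}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfn}{\mathsf n}
\newcommand{\sfr}{\mathsf r}
\DeclarePairedDelimiter\inp\langle\rangle
\DeclarePairedDelimiter\norm\lVert\rVert
\newcommand\Step[1]{\par\smallskip\noindent\textbf{#1}.\enspace}

\newtheorem{thm}{Theorem}[section]
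\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title{Capture at high energy, the three-body Coulomb case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For three quantum particles with Coulomb interactions we find the high
energy asymptotics of the exact amplitude of the reaction
$1+(23)\to(12)+3$, for arbitrary masses and bound states. In particular
we prove the Thomas law: if the transferred particle is the lightest one,
the cross section is asymptotic to a constant times $v^{-11}$ as the
impact velocity $v\to\infty$ (the backward direction being omitted if
particles $1$ and $3$ have equal masses). The law was predicted
classically by Thomas in 1927 and obtained in the second Born
approximation by Drisko in 1955. For masses which allow no classical
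double collision we prove a $v^{-12}$ law, answering a question of Carter
and Lieber. The proof combines a stationary formula for the amplitude,
valid uniformly in the energy, with bounds for multiple scattering
integrals of all orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The scattering theory of charged particles is qualitatively well
understood. The modified wave operators exist and are complete
\cite{Do,De}, and amplitudes between two-cluster channels are regular
functions away from forward directions \cite{Sk1,Bo}. High energy
asymptotics of total cross sections and of scattering matrices were
studied for $N$-body systems by Wang \cite{Wa1,Wa2}. The capture of a
bound particle by a fast projectile is a far smaller effect than the
leading terms found there, and it is governed by a different mechanism.

Thomas \cite{Th} observed that a classical electron needs two hard
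collisions to be captured, one with the projectile and one with its own
nucleus. He derived a cross section of order $v^{-11}$. The first Born
approximation gives instead $v^{-12}$ \cite{Op,BK}. Drisko \cite{Dr}
discovered that the second Born term dominates the first one and restores
Thomas' exponent. Dettmann and Leibfried \cite{DL} analysed Born terms for
general masses and identified the critical scattering angles, and the
resulting `Thomas peak' has been seen in experiments \cite{HCS}.

When the second term of a series dominates the first, the remainder
requires attention. Here the Born series cannot be taken for granted
\cite{AAL}, since the binding potentials are not small at any total energy
and the forces have long range. Evidence that the second Born term is
nevertheless the leading one, including a bound on higher terms, is
reviewed by Shakeshaft and Spruch \cite{SS}, see also \cite{Ra}. To our
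knowledge the law has not been proved for the exact three-body Coulomb
amplitude. There is a related question for the masses which forbid all
classical double collisions. Carter and Lieber \cite{CL} showed that
capture may then occur through three or more collisions, and they left it
open whether such processes dominate the quantum cross section.

We settle both problems, for any fixed initial and final bound states. At
energy $k^2$ and scattering angle $\theta$ the exact amplitude has the form
\begin{equation*}
 f=2\pi\i\,k^{-5}\sum_{j=1}^3\Phi_j\big(k(\cos\theta-\sfc_j)\big)
 +\vO(k^{-6+\epsilon}).
\end{equation*}
The profiles $\Phi_j$ are explicit and square integrable, and the numbers
$\sfc_j$ depend on the masses only. Each $\sfc_j\in[-1,1]$ produces a peak
whose contribution to the cross section is of order $k^{-11}$. Away from
the peaks we also compute the term of order $k^{-6}$. Triple and higher
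collisions do not contribute to it. The leading terms are those of the
second Born approximation \cite{Dr,DL}; our contribution is the estimate
of their difference from the exact amplitude.

The proof has three parts.
\begin{enumerate}[i)]
\item We construct time-independent modifiers of the type introduced by
Isozaki and Kitada \cite{IK}, cf.\ \cite{Sk1,Bo} for two-cluster channels.
They solve the Schr\"odinger equation to high order in $1/k$ for
inter-cluster distances larger than $L=k^\delta$, with $\delta>0$ small.
At such distances the collision need not be adiabatic, and the modifiers
include excitation and ionization of the bound pair.
\item By dilation analyticity the amplitude reduces to a matrix element of
the resolvent between sources localized at $|x|\le L$. This element varies
so slowly with the energy that it can be recovered from its values at
distance $k/L^2$ from the real axis, where the Born series converges.
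\item Each Born term contains two momentum transfers of order $k$ which
belong to different pairs. We use momentum conservation to eliminate these
two and estimate the remaining integral by a positive majorant.
\end{enumerate}

Section \ref{sec:prel} contains the model, the kinematics and the
resolvent bounds, and the main results are stated in Section
\ref{sec:main}. The three parts of the proof occupy Sections
\ref{sec:mod}, \ref{sec:formula} and \ref{sec:born}. They are combined in
Section \ref{sec:concl}. Appendix \ref{sec:app} treats a transport
equation.

\subsection{An example, protons incident on hydrogen}
We use atomic units, denote the proton mass by $m>1$ and regard the two
protons as distinguishable. Put $\gamma=m/(m+1)$ and define
$\theta_{\rm T}\in(0,\pi)$ by
$\cos\theta_{\rm T}=(3\gamma^2-1)/(2\gamma^3)$. For large $m$ we have
$\theta_{\rm T}\approx\sqrt3/m$.

\begin{thm}\label{thm:pH}
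Let $\theta_{\rm T}<\theta_0<\pi$. The cross section for capture from the
ground state into the ground state, with centre of mass scattering angle
at most $\theta_0$, obeys
\begin{equation*}
 \sigma=2^6\pi^2\gamma^3v^{-11}(1+o(1))\quad\text{as }v\to\infty.
\end{equation*}
\end{thm}

The backward direction is left out because a single head-on collision of
two particles of equal mass exchanges them.

\section{Preliminaries}\label{sec:prel}

\subsection{Hamiltonian, channels and amplitude}
Consider three distinguishable particles in $\R^3$ with masses
$m_j\in(0,\infty)$ and charges $e_j$, where $e_1e_2<0$ and $e_2e_3<0$. The
space $\bX=\{\sum m_jx_j=0\}$ is equipped with the metric
$|x|^2=\sum2m_j|x_j|^2$. The pairs are denoted by
\begin{equation*}
 a=(23),\quad b=(12),\quad c=(13).
\end{equation*}
For a pair $d=(ij)$ let $\bX_d=\{x_i=x_j\}$ and $\bX^d=\bX_d^\perp$, and
write $x=x_d+x^d$ correspondingly. The Hamiltonian on $L^2(\bX)$ is
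\begin{equation*}
 H=p^2+V,\quad V=\sum_dV_d,\quad V_d=\frac{g_d}{|x^d|},\quad
 g_{(ij)}=e_ie_j\Big(\frac{2m_im_j}{m_i+m_j}\Big)^{1/2}.
\end{equation*}
We put $R(\zeta)=(H-\zeta)^{-1}$ and $R_0(\zeta)=(p^2-\zeta)^{-1}$. Inner
products are linear in the second entry.

Two different pairs $d,d'$ have one particle $j$ in common. With
$\{i,j,l\}=\{1,2,3\}$ define numbers in $(0,1)$ by
\begin{equation*}
 \gamma_j^2=\frac{m_im_l}{(m_i+m_j)(m_l+m_j)},\quad
 s_j^2=1-\gamma_j^2,\quad\gamma=\gamma_2.
\end{equation*}
We can write $\bX=\R^2\otimes\R^3$, and each of the spaces $\bX_d,\bX^d$
is a line tensored with $\R^3$. Hence a projection onto one of these
spaces along another acts on each of them as a multiple of an isometry.
For $x\mapsto x_{d'}$ the factor is $\gamma_j$ on $\bX_d$ and $s_j$ on
$\bX^d$.

Fix normalized eigenfunctions $u^\alpha$ of $H^a=(p^a)^2+V_a$ and
$u^\beta$ of $H^b$, with eigenvalues $\lambda^\alpha$ and $\lambda^\beta$.
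The eigenvalues are isolated. The function $u^\alpha$ is a polynomial in
$(x^a,|x^a|)$ times a decaying exponential of $|x^a|$, and its Fourier
transform is $\vO(\inp\eta^{-4})$. With $I_a=V-V_a$ the Dollard wave
operators are
\begin{equation*}
 W_\alpha^\pm\varphi=\lim_{t\to\pm\infty}\e^{\i tH}\big(u^\alpha\otimes
 \e^{\mp\i I_a(2p_a)\ln|t|}\varphi_t\big),\quad
 \varphi_t=\e^{-\i t(p_a^2+\lambda^\alpha)}\varphi,
\end{equation*}
and likewise for $\beta$. For $\xi\in\bX_a$ and $\xi'\in\bX_b$ write
$E=\xi^2+\lambda^\alpha$, $E'=\xi'^2+\lambda^\beta$, $\omega=\xi/|\xi|$
and $\omega'=\xi'/|\xi'|$. The \emph{capture amplitude}
$f=f(k;\omega',\omega)$, $k^2=E=E'$, is the continuous function for which
\begin{equation}\label{eq:ampl}
 \inp{W_\beta^+\psi,W_\alpha^-\varphi}=\frac\i\pi\iint\delta_0(E'-E)\,
 \overline{\hat\psi(\xi')}\,f\,\hat\varphi(\xi)\,\d\xi'\d\xi
\end{equation}
whenever $\hat\varphi,\hat\psi\in C_{\rm c}^\infty$ are supported at large
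momenta. Here $\delta_0$ is the Dirac measure and the Fourier transform is
unitary. The existence of $f$ will be part of our proof.

The scattering angle $\theta$ is the angle between the initial velocity of
particle $1$ and the final velocity of the pair $b$. It obeys
$\omega\cdot\omega'=\gamma\cos\theta$. We call a non-degenerate compact
interval $K\subseteq[-1,1]$ \emph{admissible} if $m_1\ne m_3$ or
$-1\notin K$, and we define the cross section
\begin{equation*}
 \sigma_K(k,\omega)=\frac{|\xi'|}{|\xi|}
 \int_{\cos\theta\in K}|f(k;\omega',\omega)|^2\,\d\omega'.
\end{equation*}
With $m_{\rm red}=m_1(m_2+m_3)/(m_1+m_2+m_3)$, the cross section in the
original unit of length is $\sigma_K/(2m_{\rm red})$, and
$k^2=m_{\rm red}v^2/2+\lambda^\alpha$.

\subsection{Kinematics of double collisions}\label{subsec:kin}
A collision of the pair $d$ changes the momentum by a vector in $\bX^d$.
The squared distances $D_d=|\omega'_d-\omega_d|^2$ from $\omega'-\omega$
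to $\bX^d$ are
\begin{equation*}
 D_a=D_b=1+\gamma^2-2\gamma\cos\theta,\quad
 D_c=\gamma_1^2+\gamma_3^2+2\gamma_1\gamma_3\cos\theta.
\end{equation*}
Since $m_j\gamma_j/s_j$ does not depend on $j$, we have
$\gamma_i=\gamma_j$ exactly when $m_i=m_j$. Thus all $D_d$ are positive on
an admissible interval.

For an ordered couple $(d,d')$ of different pairs with common particle
$j$, let $\Pi$ be the projection onto $\bX^{d'}$ along $\bX^d$ and let
$\Pi'=1-\Pi$. The intermediate momentum
\begin{equation*}
 q=q_{dd'}=\Pi\omega+\Pi'\omega'
\end{equation*}
is the unique vector with $q_d=\omega_d$ and $q_{d'}=\omega'_{d'}$. We put
\begin{equation*}
 \Lambda_{dd'}=\frac{g_dg_{d'}}{s_j^3|q-\omega|^2|q-\omega'|^2}
 =\frac{s_jg_dg_{d'}}{D_dD_{d'}}.
\end{equation*}
If $d=a$ then $|q|^2-1=|q-\omega|^2$, and if $d'=b$ then
$|q|^2-1=|q-\omega'|^2$. The other couples are
\begin{equation}\label{eq:couples}
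 (d,d')=(b,c),\ (b,a),\ (c,a),\quad\text{with }j=1,2,3\text{ respectively}.
\end{equation}
For these
$s_j^2|q|^2=|q_d|^2+|q_{d'}|^2-2q_d\cdot q_{d'}
=\gamma^2+\gamma_j^2-2\gamma\gamma_j^2\cos\theta$, that is
\begin{equation}\label{eq:ring}
 1-|q|^2=2\ell_j(\cos\theta-\sfc_j);\quad
 \ell_j=\frac{\gamma\gamma_j^2}{s_j^2},\quad
 \sfc_j=\frac{\gamma^2+2\gamma_j^2-1}{2\gamma\gamma_j^2}.
\end{equation}
So the $j$'th double collision conserves energy exactly when
$\cos\theta=\sfc_j$. Note that $\sfc_i=\sfc_j$ only if $m_i=m_j$, and that
$\sfc_1=\sfc_3=-1$ if $m_1=m_3$. Always $\sfc_2<1$, and $\sfc_2>-1$ if and
only if $\gamma>1/2$. The latter holds if $m_2<\min\{m_1,m_3\}$.

For the couples \eqref{eq:couples} decompose $q=q_-+q_+$ with
$q_-=\Pi^*q\in\bX_d$ and $q_+=\Pi'^*q\in\bX_{d'}$, and define
\begin{equation*}
 \Phi_j(\tau)=\Phi_j(\tau;\omega',\omega)=\Lambda_{dd'}\int_0^\infty
 \e^{\i\ell_j\tau t}\,u^\alpha(-tq_-^a)\,\overline{u^\beta(tq_+^b)}\,\d t.
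\end{equation*}
Since $d\ne a$, $d'\ne b$ and $|q|\ge|\omega_d|$, the sum
$|q_-^a|+|q_+^b|$ has a positive lower bound. The integrand therefore
decays exponentially, and an integration by parts gives, on admissible
intervals,
\begin{equation}\label{eq:Phi}
 |\Phi_j(\tau)|\le C\inp\tau^{-1}.
\end{equation}

\subsection{Resolvent bounds}
Let $A=(x\cdot p+p\cdot x)/2$ and $P_n=1_{[n,n+1)}(A)$, $n\in\mathbb Z$.
The following bounds are of the type proved in \cite{JMP}. For Coulomb
potentials they follow, with explicit energy dependence, from complex
dilation \cite{BC}.

\begin{lemma}\label{lem:res}
Let $k\ge1$, $\Re\zeta\ge k^2/8$ and $\Im\zeta>0$. Then
\begin{subequations}
\begin{gather}
 \norm{1_{A\le m}R(\zeta)1_{A\ge n}}\le C\e^{m-n},\label{eq:R1}\\
 \norm{\inp A^{-4}R(\zeta)1_{A\ge n}}
 +\norm{1_{A\le-n}R(\zeta)\inp A^{-4}}\le C/n;\quad n\ge1,\label{eq:R2}\\
 \norm{\inp{A/D}^{-l-2}R(\zeta)^l\inp{A/D}^{-l-2}}\le C_lD^2(D/k^2)^l;
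 \quad D\ge1,\ l\in\mathbb N.\label{eq:R3}
\end{gather}
\end{subequations}
These operators extend continuously to $\Im\zeta=0$.
\end{lemma}

\begin{proof}
The operators
$H(\tau)=\e^{\i\tau A}H\e^{-\i\tau A}=\e^{-2\tau}p^2+\e^{-\tau}V$ extend to
an analytic family with domain $H^2(\bX)$. For $0<\vartheta\le1$
\begin{equation*}
 \Im\big(\e^{\i\vartheta}(H(\i\vartheta)-\zeta)\big)
 =-p^2\sin\vartheta-\Im(\e^{\i\vartheta}\zeta)\le-\Re\zeta\,\sin\vartheta,
\end{equation*}
and the adjoint has the same domain. So $H(\i\vartheta)-\zeta$ has an
inverse of norm at most $C/(k^2\vartheta)$, also for $\Im\zeta=0$.
Analytic continuation from real $\tau$ yields
\begin{equation*}
 1_{A\le m}R(\zeta)^l1_{A\ge n}=\e^{\vartheta A}1_{A\le m}
 (H(\i\vartheta)-\zeta)^{-l}\,1_{A\ge n}\e^{-\vartheta A}.
\end{equation*}
The choice $\vartheta=1$ gives \eqref{eq:R1}. Taking $\vartheta=1$ for
$m\le n$ and $\vartheta=1/(m-n)$ for $m>n$ we get
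\begin{equation*}
 \norm{P_mR(\zeta)^lP_n}\le C_lk^{-2l}\inp{m-n}^l\e^{-(n-m)_+}.
\end{equation*}
Summation over $m$ and $n$ proves the remaining assertions.
\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
The amplitude $f$ exists for all large $k$. For any admissible $K$ and any
$\epsilon>0$
\begin{equation*}
 f(k;\omega',\omega)=2\pi\i\,k^{-5}\sum_{j=1}^3
 \Phi_j\big(k(\cos\theta-\sfc_j);\omega',\omega\big)+\vO(k^{-6+\epsilon}),
\end{equation*}
uniformly in $(\omega',\omega)$ with $\cos\theta\in K$.
\end{thm}

\begin{thm}\label{thm:fixed}
Suppose $K$ contains none of the numbers $\sfc_j$. Then, uniformly for
$\cos\theta\in K$ and $\sin\theta\ge k^{-1/1000}$,
\begin{equation*}
 f=k^{-6}u^\alpha(0)\overline{u^\beta(0)}\,\sfa(\cos\theta)+\vO(k^{-49/8});
 \quad\sfa(\cos\theta)=4\pi\sum_{d\ne d'}\frac{\Lambda_{dd'}}{|q_{dd'}|^2-1}.
\end{equation*}
The sum is over all six ordered couples.
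\end{thm}

For fixed $\omega$ we parametrize $\omega'$ by $\cos\theta$ and an azimuth
$\varsigma$. For $\sfc\in K$ let $T_\sfc=\bigcup_{t>0}t(K-\sfc)$. This is
$\R$, or a half-line if $\sfc$ is an endpoint of $K$.

\begin{corollary}\label{cor:main}
Let $K$ be admissible.
\begin{enumerate}[1)]
\item\label{it:11} For every $\omega$
\begin{equation*}
 \lim_{k\to\infty}k^{11}\sigma_K
 =4\pi^2\sum_{\sfc\in K\cap\{\sfc_1,\sfc_2,\sfc_3\}}
 \int_0^{2\pi}\!\!\int_{T_\sfc}\Big|\sum_{j:\,\sfc_j=\sfc}
 \Phi_j\big(\tau;\omega'(\sfc,\varsigma),\omega\big)\Big|^2\d\tau\,\d\varsigma.
\end{equation*}
Suppose $\sfc_j\in K$ for a particle $j$ whose mass differs from the two
others. Then the limit is positive for almost all $\omega$, and for all
$\omega$ if $u^\alpha$ and $u^\beta$ are radial.
\item\label{it:12} If $K$ contains none of the $\sfc_j$, then
\begin{equation*}
 \lim_{k\to\infty}k^{12}\sigma_K
 =2\pi|u^\alpha(0)u^\beta(0)|^2\int_K\sfa(t)^2\,\d t,
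\end{equation*}
and the integral is positive.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{it:11} By \eqref{eq:Phi}, cross terms with $\sfc_i\ne\sfc_j$ and terms
with $\sfc_j\notin K$ contribute $\vO(k^{-12}\ln k)$ to $\sigma_K$. In the
other terms substitute $\tau=k(\cos\theta-\sfc)$ and use dominated
convergence.

At $\cos\theta=\sfc_j$ we have $|q|=1$, while $|q_d|,|q_{d'}|<1$. Hence
$q_-^a\ne0$ and $q_+^b\ne0$. If $\omega$ and $\omega'$ are rotated by
$O\in SO(3)$, each of the two eigenfunction factors in $\Phi_j$ becomes a
non-trivial real analytic function of $(t,O)$. Their product is then
non-zero almost everywhere. Since $\Phi_j$ is analytic in $\tau$, the
positivity follows.

\ref{it:12} The set where $\sin\theta<k^{-1/1000}$ has area
$\vO(k^{-1/500})$, and there $f=\vO(k^{-6+\epsilon})$ by Theorem
\ref{thm:main}. Elsewhere we use Theorem \ref{thm:fixed}. The rational
function $\sfa$ does not vanish identically, because only the couple
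$(a,b)$ gives a triple pole at the zero of $D_a$.
\end{proof}

\begin{remarks}
\begin{enumerate}[i)]
\item Let $m_2<\min\{m_1,m_3\}$, let the bound states be radial and let
$\sfc_2$ be interior to $K$. At $\cos\theta=\sfc_2$ we have
$D_a=s_2^4/\gamma^2$ and $|q_-^a|=|q_+^b|=s_2$. By Plancherel's theorem the
corresponding term in \ref{it:11} is
\begin{equation*}
 (2\pi)^4g_a^2g_b^2\gamma^5s_2^{-13}\int_0^\infty|u^\alpha(r)u^\beta(r)|^2\,\d r.
\end{equation*}
The ground state of the pair $d$ is
$(|g_d|^3/8\pi)^{1/2}\e^{-|g_d|r/2}$. For ground states, $m_2=1$, $e_2=-1$
and $\mu_j=m_j/(m_j+1)$, this peak therefore has the physical cross section
\begin{equation*}
 \frac{2^7\pi^2(e_1e_3)^5\mu_3^5\mu_1^{-3/2}}
 {e_1\sqrt{\mu_1}+e_3\sqrt{\mu_3}}\,v^{-11}(1+o(1)).
\end{equation*}
This proves Theorem \ref{thm:pH}. As $m_1,m_3\to\infty$ the coefficient
tends to Drisko's value $2^7\pi^2(e_1e_3)^5/(e_1+e_3)$.
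\item For $m_1\ne m_3$ one may take $K=[-1,1]$. The masses for which no
$\sfc_j$ lies in this interval form the forbidden region of \cite{CL}, and
\ref{it:12} then gives the full cross section of the reaction.
\item The bound states and the masses are fixed throughout. We do not claim
uniformity in these, and in particular we do not treat the sum over all
final states.
\end{enumerate}
\end{remarks}

\section{High energy channel modifiers}\label{sec:mod}

Fix $\delta\in(0,10^{-3}]$, let $k$ be large and put $L=k^\delta$.
Constants may depend on $\delta$, but not on $k$ or on the momenta
$\xi,\xi'$. We write $y=x_a$, $z=x^a$, $h=H^a-\lambda^\alpha$ and
$\rho=\rho(y)=(L^2+|y|^2)^{1/2}$, and we let $A^a$ be the generator of
dilations in $z$.

\subsection{A transport equation}
Let
\begin{equation*}
 \Omega=\{(y,\xi)\mid k/2<|\xi|<2k,\ \omega\cdot y<3\rho/4\}.
\end{equation*}
This set is star-shaped in $y$. For $(y,\xi)\in\Omega$ and $t\ge0$
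\begin{equation}\label{eq:ray}
 (y-2t\xi,\xi)\in\Omega\quad\text{and}\quad
 \rho(y-2t\xi)\ge(\rho(y)+kt)/4.
\end{equation}
Let $S^m$ be the class of $k$-dependent smooth functions
$F\colon\Omega\to L^2(\bX^a)$ such that, for all indices,
\begin{equation}\label{eq:symb}
 \norm{\inp z^n(A^a)^l\partial_y^\mu\partial_\xi^{\mu'}F}
 \le C_{nl\mu\mu'}\,k^{l-|\mu'|}\rho^{-m-|\mu|}.
\end{equation}
For example $u^\alpha\in S^0$. The next lemma is proved in Appendix
\ref{sec:app}.

\begin{lemma}\label{lem:transport}
Let $F\in S^m$ with $m\ge2$, and put
\begin{equation*}
 \vG F(y,\xi)=\i\int_0^\infty\e^{-\i th}F(y-2t\xi,\xi)\,\d t.
\end{equation*}
Then $(h+2\xi\cdot p_a)\vG F=F$, $k\vG F\in S^{m-1}$ and $h\vG F\in S^m$.
\end{lemma}

\subsection{Construction}
Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi(t)=1$ for $t\le1/2$ and
$\chi(t)=0$ for $t\ge1$. With $s=\min s_j$ split
\begin{equation*}
 V_d=V_d^\sr+U_d,\quad V_d^\sr=\chi\big(400|x^d|/(sL)\big)V_d.
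\end{equation*}
A tilde will denote the Fourier transform normalized by
$F(x)=\int\e^{\i p\cdot x}\tilde F(p)\,\d p$. On $\bX^d$ we have
\begin{equation}\label{eq:FV}
 \tilde V_d(\eta)=\frac{g_d}{2\pi^2|\eta|^2},\quad
 \tilde U_d(\eta)=\vO\big(|\eta|^{-2}\inp{L\eta}^{-\infty}\big).
\end{equation}

Let $U=U_b+U_c$ and $U_0(y)=U(y,0)$. The function $U_0$ is radial, and
\begin{equation*}
 \phi(y,\xi)=\int_0^\infty\big(U_0(2t\xi)-U_0(y-2t\xi)\big)\,\d t
\end{equation*}
solves $2\xi\cdot\nabla_y\phi=-U_0$ with $\phi(0,\xi)=0$. By
\eqref{eq:ray} we have
$|\partial_y^\mu\partial_\xi^{\mu'}\phi|\le Ck^{-1-|\mu'|}\rho^{-|\mu|}$ on
$\Omega$, with an extra factor $\ln\rho$ if $\mu=0$. Conjugation by
$\e^{\i(\xi\cdot y+\phi)}$ turns $H^a+p_a^2+U-E$ into
\begin{equation*}
 h+2\xi\cdot p_a+Q,\quad Q=(p_a+\nabla_y\phi)^2+U-U_0.
\end{equation*}
For $d\ne a$ we have $\rho\le C\inp z(L+|x^d|)$. Taylor's formula in $z$
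then shows that $Q$ maps $S^m$ into $S^{m+2}$. We define
\begin{equation*}
 w_0=u^\alpha,\quad w_l=-\vG Qw_{l-1},\quad w=w_0+\dots+w_{20}.
\end{equation*}
By Lemma \ref{lem:transport}
\begin{equation}\label{eq:w}
 w_l\in k^{-l}S^l,\quad hw_l\in k^{1-l}S^{l+1},\quad
 (h+2\xi\cdot p_a+Q)w=Qw_{20}\in k^{-20}S^{22}.
\end{equation}

Put $\chi_-=\chi(2\omega\cdot y/\rho)$ and $\chi_0=\chi(100|y|/L)$. Note
that $\chi_-=1$ on the support of $\chi_0$. The incoming wave and its core
are
\begin{equation*}
 \Psi=\e^{\i(\xi\cdot y+\phi)}\chi_-w,\quad\Psi^\co=\chi_0\Psi.
\end{equation*}
We decompose the source $F=(H-E)\Psi$ as
\begin{equation}\label{eq:F}
 F=F^\co+F^\er+\sum_{r\in\{L,2L,4L,\dots\}}F_r,
\end{equation}
where
\begin{align*}
 F^\co&=(V_b^\sr+V_c^\sr)\Psi^\co,\\
 F^\er&=\e^{\i(\xi\cdot y+\phi)}\chi_-Qw_{20}+(V_b^\sr+V_c^\sr)(1-\chi_0)\Psi.
\end{align*}
The $F_r$ form a smooth dyadic decomposition of the terms containing
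derivatives of $\chi_-$. Thus $r/2\le\rho\le2r$ and
$\rho/4\le\omega\cdot y\le\rho/2$ on the support of $F_r$. In $L^2(\bX)$
we have
\begin{equation}\label{eq:Fb}
\begin{gathered}
 \norm{A^l\e^{-\i\xi\cdot y}F^\co}\le C_lk^lL^{1/2},\quad
 \norm{A^l\e^{-\i\xi\cdot y}F_r}\le C_lk^{l+1}r^{1/2},\\
 \norm{\inp A^4F^\er}+\norm{\inp z^nF^\er}\le C_nk^{-16}.
\end{gathered}
\end{equation}
These bounds follow from \eqref{eq:symb} and \eqref{eq:w}. The singular
factors $(x\cdot\nabla)^lV_d^\sr=\vO(|x^d|^{-1})$ are controlled by Hardy's
inequality in $y$. The second term of $F^\er$ is $\vO(k^{-\infty})$, since
$|z|\ge s|y|/2\ge\rho/C$ on its support.

For the outgoing channel we perform the same construction for the pair
$b$, the eigenfunction $\overline{u^\beta}$ and the momentum $-\xi'$, and
then take complex conjugates. The resulting objects are marked by a prime.
Complex conjugation changes the sign of $A$.

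\subsection{The core in momentum space}
Let now $E=k^2$. Write $\Psi^\co=\e^{\i k\omega\cdot x}G$ and
$G_0=\chi_0u^\alpha$, and put $\sfm(\nu)=L^3\inp{L\nu}^{-4}$.

\begin{lemma}\label{lem:core}
There is a function $\sfn\ge0$ on $\bX^a$ such that for $\nu\in\bX_a$ and
$\eta\in\bX^a$
\begin{equation}\label{eq:G1}
 |\tilde G(\nu+\eta)|\le\sfm(\nu)\sfn(\eta),\quad
 \norm{\inp\eta^2\sfn}_{L^2}\le C,\quad
 \norm{\tilde G-\tilde G_0}_{L^1}\le CL/k.
\end{equation}
For any fixed $\kappa>0$ and $|\eta|\ge\kappa k$ we have
$\sfn(\eta)\le C|\eta|^{-4}$ and
\begin{equation}\label{eq:G2}
 \tilde G(\nu+\eta)=-\frac{g_a}{2\pi^2|\eta|^4}
 \Big(u^\alpha(0)\tilde\chi_0(\nu)+\vO\big(k^{-1/2}\sfm(\nu)\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
\Step{I} Consider the family of functions
$v=L^{|\mu|}\partial_y^\mu w_l(y)$ of $z$, where $|y|\le L/100$. By
\eqref{eq:w}, $\inp z^2v$ is bounded in $H^2$. Hence
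\begin{equation*}
 \norm{\inp\eta^2\tilde v}_{L^2}+\norm{\tilde v}_{L^1}\le C,\quad
 |\tilde v(\eta)|\le C|\eta|^{-2}.
\end{equation*}
For $l\ge1$ we even have $\norm v_{H^2}\le C/k$. For $l\ge2$ this is
contained in \eqref{eq:w}. For $l=1$ it follows from
$hw_1=-\vG hQu^\alpha$, \eqref{eq:ray} and
$\norm{h\partial_y^\mu Qu^\alpha}\le C\rho^{-2-|\mu|}$.

Now $G=\chi_0\e^{\i\phi_1}w$ with $\phi_1=\phi+(\xi-k\omega)\cdot y$, and
$L^{|\mu|}\partial_y^\mu\phi_1=\vO(L/k)$ on the support of $\chi_0$. Four
integrations by parts in $y$ give \eqref{eq:G1}, with $\sfn$ a finite sum
of $y$-averages of functions $C|\tilde v|$.

\Step{II} Differentiate the equation $(h+2\xi\cdot p_a)w_l=-Qw_{l-1}$,
where $w_{-1}=0$, and take the Fourier transform in $z$. By \eqref{eq:FV}
\begin{equation}\label{eq:boot}
 \big||\eta|^2\tilde v+\tilde V_a*\tilde v\big|\le C\sum_{v'}
 \Big(k|\tilde v'|+\big(|\cdot|^{-2}\inp\cdot^{-4}\big)*|\tilde v'|\Big),
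\end{equation}
with a finite sum over members of the family. Let $t\in\{2,3\}$, and
suppose that for every $\kappa>0$ each member obeys
$\tilde v=\vO(|\eta|^{-t})$ for $|\eta|\ge\kappa k$. Splitting the
convolutions at $|\eta'|=|\eta|/2$ we find
$|\eta|^2\tilde v=\vO(|\eta|^{-2}+|\eta|^{1-t})$ in such regions. So the
exponent improves to $t+1$, and after two steps
$\tilde v=\vO(|\eta|^{-4})$.

The right-hand side of \eqref{eq:boot} is then $\vO(k|\eta|^{-4})$. The
same splitting and the $H^2$-bound give
$\tilde V_a*\tilde v=\tilde V_a(\eta)\big(v(0)+\vO(|\eta|^{-1/2})\big)$.
Consequently
\begin{equation*}
 \tilde v(\eta)=-\frac{g_a}{2\pi^2|\eta|^4}\big(v(0)+\vO(k^{-1/2})\big);
 \quad|\eta|\ge\kappa k.
\end{equation*}
Since $v(0)=\vO(1/k)$ for $l\ge1$, we obtain \eqref{eq:G2} as in Step I.
\end{proof}

\section{Formula for the amplitude}\label{sec:formula}

For $k/2<|\xi|,|\xi'|<2k$ we put
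\begin{align*}
 \vT(\xi',\xi)&=\inp{\Psi',F}-\inp{F',R(E'+\i0)F},\\
 \vT^\co(\zeta)&=\inp{\Psi'^\co,F^\co}-\inp{F'^\co,R(\zeta)F^\co}.
\end{align*}
The resolvent term of $\vT$ means the double series obtained by inserting
\eqref{eq:F} on both sides.

\begin{lemma}\label{lem:reduce}
The series converges absolutely and uniformly, also with $E'+\i0$ replaced
by $E'+\i t$, $t\ge0$. The function $\vT$ is continuous, and
$\vT=\vT^\co(E'+\i0)+\vO(k^{-8})$.
\end{lemma}

\begin{proof}
\Step{I} We localize the sources with respect to $A$. If $\xi\cdot y\ne n$
on the support of a function $Y$, and $Y_1=Y/(\xi\cdot y-n)$, then
\begin{equation*}
 \e^{\i\xi\cdot y}Y=(A-n)\e^{\i\xi\cdot y}Y_1-\e^{\i\xi\cdot y}AY_1.
\end{equation*}
Suppose that $|\xi\cdot y-n|\ge D\ge1$ and
$|\xi\cdot y|\le C|\xi\cdot y-n|$ on the support. Since
$\norm{P_n(A-n)}\le1$, iteration gives
\begin{equation*}
 \norm{P_n\e^{\i\xi\cdot y}Y}\le C_ND^{-N}\max_{l\le N}\norm{A^lY}.
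\end{equation*}
We have $|\xi\cdot y|\le kL/50$ on the support of $F^\co$, and
$\xi\cdot y\ge kr/16$ on that of $F_r$. By \eqref{eq:Fb} each iteration
gains a factor $k/|n|$ for $F^\co$ when $|n|\ge kL/45$, and a factor
$(r+|n|/k)^{-1}$ for $F_r$ when $n\le kr/18$. Since $r\ge L=k^\delta$, we
conclude that
\begin{equation}\label{eq:tails}
 \norm{\inp A^41_{|A|>kL/40}F^\co}=\vO(k^{-\infty}),\quad
 \norm{\inp A^41_{A<kr/20}F_r}=\vO(r^{-\infty}).
\end{equation}
Moreover
\begin{equation}\label{eq:Aco}
 \norm{\inp{A/(kL)}^lF^\co}\le C_lL^{1/2}.
\end{equation}

\Step{II} Add the tails \eqref{eq:tails} to $F^\er$. What remains of $F_r$
lies in $\{A\ge kr/20\}$, what remains of $F'_{r'}$ lies in
$\{A\le-kr'/20\}$, and the two cores lie in $\{|A|\le kL/40\}$. By
\eqref{eq:R1} the terms formed from these vectors have sum
$\vO(k^{-\infty})$, apart from the term with two cores.

By \eqref{eq:R2} and \eqref{eq:Fb}, pairing an error with the remaining
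part of $F_r$ or $F'_r$ gives $\vO(k^{-16}r^{-1/2})$. By \eqref{eq:R3} and
\eqref{eq:Aco}, pairing an error with a core or an error gives
$\vO(k^{-11})$. Each term of \eqref{eq:F} is continuous in $\xi$ in the
graph norm of $A^4$. This proves the assertions for the resolvent term.

\Step{III} We have $\inp x\le C\inp{x^a}\inp{x^b}$. Also
$\norm{\inp x^{-2}\inp{x^b}^n\Psi'}\le C_n$ and
$\norm{\inp x^{-2}\inp{x^a}^nF}\le C_nk$. So $\inp{\Psi',F}$ converges
absolutely, and the region $|x|\ge L/200$ contributes $\vO(k^{-\infty})$.
In the complement $\Psi'=\Psi'^\co$ and $F=F^\co+F^\er$, and we finish by
\eqref{eq:Fb}.
\end{proof}

The next argument is the usual derivation of a stationary formula from
modifiers, cf.\ \cite{IK,Sk1}. As in \cite[Appendix C]{Sk2} we use that
the incoming modifier has limit zero in the future.

\begin{lemma}\label{lem:ampl}
The amplitude exists, and for $E=E'=k^2$
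\begin{equation*}
 f=-(4\pi)^{-1}\big(1+\vO(k^{-1}\ln k)\big)\vT(\xi',\xi).
\end{equation*}
\end{lemma}

\begin{proof}
We keep $k$ fixed and take $\hat\varphi,\hat\psi\in C_{\rm c}^\infty$
supported in the annuli $k/2<|\cdot|<2k$. Put
\begin{equation*}
 J\varphi=(2\pi)^{-3/2}\int\Psi\,\hat\varphi(\xi)\,\d\xi,\quad
 T\varphi=(2\pi)^{-3/2}\int F\,\hat\varphi(\xi)\,\d\xi,
\end{equation*}
and define $J'\psi$ and $T'\psi$ similarly. Integration by parts in $\xi$
shows that $J\varphi\in H^2(\bX)$, and then
$\frac{\d}{\d t}\e^{\i tH}J\varphi_t=\i\e^{\i tH}T\varphi_t$.

The terms $F^\co$, $F^\er$ and $F_r$ with $r<8L$ are $L^2$-valued
$C^2$-functions of $\xi$. They contribute $\vO(\inp t^{-2})$ to
$T\varphi_t$. For $r\ge8L$ we have $\omega\cdot y\le3|y|/5$ on the support
of $F_r$, and hence $|y-2t\xi|\ge(r+|t|)/C$. By non-stationary phase these
terms contribute $\vO((r+|t|)^{-\infty})$.

In $J\varphi_t$ the region $|y|\ge5k|t|$ is negligible as $|t|\to\infty$,
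again by non-stationary phase. In its complement the $\xi$-derivatives of
$\e^{\i\phi}\chi_-w$ grow at most like powers of $\ln|t|$. By stationary
phase we may replace this function by its value at $\xi=y/(2t)$, with an
error $o(1)$ in $L^2(\bX)$. For $t\to+\infty$ the value is zero. For
$t\to-\infty$ we have there $\chi_-=1$, $w=u^\alpha+\vO(|t|^{-1})$ and
\begin{equation*}
 \phi=I_a(2\xi)\ln|t|+\Theta_a(\xi),\quad
 \Theta_a(\xi)=\int_0^1U_0(2\tau\xi)\,\d\tau=\vO(k^{-1}\ln k).
\end{equation*}
Comparing with the stationary phase asymptotics of the Dollard evolution,
and using time reversal for $\beta$, we obtain
\begin{align*}
 W^-\varphi:=W_\alpha^-\e^{\i\Theta_a}\varphi
 &=-\i\int_\R\e^{\i tH}T\varphi_t\,\d t,\\
 W^+\psi:=W_\beta^+\e^{-\i\Theta_b}\psi
 &=J'\psi+\i\int_0^\infty\e^{\i tH}T'\psi_t\,\d t.
\end{align*}
Write the last integral as an Abel limit. By Lemma \ref{lem:reduce}
\begin{equation*}
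 \inp{W^+\psi,T\varphi}=(2\pi)^{-3}\iint\overline{\hat\psi(\xi')}\,
 \vT(\xi',\xi)\,\hat\varphi(\xi)\,\d\xi'\d\xi.
\end{equation*}
The intertwining property gives
$\inp{W^+\psi,W^-\varphi}=-\i\int_\R\inp{W^+\psi_t,T\varphi_t}\,\d t$.
Since $\vT$ is continuous, a second Abel limit produces the factor
$-2\pi\i\,\delta_0(E'-E)$. This is \eqref{eq:ampl} with
$f=-(4\pi)^{-1}\e^{-\i(\Theta_a+\Theta_b)}\vT$. A continuous $f$ is
determined by \eqref{eq:ampl}, so the functions obtained for different $k$
and $\delta$ agree where both are defined.
\end{proof}

From now on $E=E'=k^2$. We put
\begin{equation*}
 \Gamma=k/L^2,\quad\vD=\{\zeta\mid|\zeta-k^2-\i\Gamma|\le\Gamma/2\}.
\end{equation*}

\begin{lemma}\label{lem:taylor}
Let $M$ be analytic near the closed upper half-plane, and suppose that
$|M^{(N)}|\le C_Nk^{-N}$ in this half-plane for all $N\ge1$. Then
\begin{equation*}
 |\vT-M(k^2)|\le C\sup_{\vD}|\vT^\co-M|+\vO(k^{-8}).
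\end{equation*}
\end{lemma}

\begin{proof}
Expand $\vT^\co-M$ by Taylor's formula at $k^2+\i\Gamma$ and evaluate at
$k^2+\i0$. By Cauchy's estimates the term of order $l$ is at most $2^l$
times the supremum over $\vD$. By \eqref{eq:Aco} and \eqref{eq:R3} with
$D=kL$, the $N$'th derivative is $\vO(kL^4(L/k)^N)$ on the segment. So the
remainder is $\vO(kL^{4-N})$. We choose $N\ge4+9/\delta$ and apply Lemma
\ref{lem:reduce}.
\end{proof}

\section{Bounds for multiple scattering}\label{sec:born}

\subsection{The Born expansion}
Let $\sfr(p)=|p^2-k^2-\i\Gamma|^{-1}$. For $\zeta\in\vD$ we have
$|p^2-\zeta|^{-1}\le2\sfr(p)\le2/\Gamma$. Put
\begin{equation*}
 \vK_d(p)=\int_{\bX^d}|\eta|^{-2}\,\sfr(p+\eta)\,\d\eta.
\end{equation*}

\begin{lemma}\label{lem:K}
For any fixed $\gamma_0<1$
\begin{subequations}
\begin{align}
 \vK_d(p)&\le C\Gamma^{-1/2}&&\text{for all }p,\label{eq:K1}\\
 \vK_d(p)&\le Ck^{-1}\ln^2k&&\text{if }|p_d|\le\gamma_0k.\label{eq:K2}
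\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Put $\lambda=k^2-|p_d|^2$ and $r_0=|p^d|$. Integration over the spheres
$|p^d+\eta|=r$ gives
\begin{equation*}
 \vK_d(p)\le C\int_0^\infty
 \frac{1+\ln_+(r/|r-r_0|)}{|r^2-\lambda|+\Gamma}\,\d r
 \le C\,\frac{\ln^2(2+|\lambda|/\Gamma)}{(|\lambda|+\Gamma)^{1/2}}.
\end{equation*}
For the second inequality we scale to $|\lambda|+\Gamma=1$. The denominator
is then comparable to $1+r^2$ if $\lambda\le1/2$, and to
$(1+r)(|r-\sqrt\lambda|+\Gamma)$ otherwise. Both assertions follow.
\end{proof}

The Schur test with test function $\sfr^{1/2}$ and \eqref{eq:K1} give
$\norm{\sfr^{1/2}V\sfr^{1/2}}\le C\Gamma^{-1/2}$. Hardy's inequality gives
$\norm{V\sfr^{1/2}}\le Ck\Gamma^{-1/2}$. Hence
$\norm{R(VR_0)^{20}}\le Ck\Gamma^{-23/2}$ on $\vD$, and there
\begin{equation}\label{eq:born}
\begin{split}
 \vT^\co(\zeta)&=\sum_{n=1}^{21}(-1)^{n-1}\sum_{d_1,\dots,d_n}
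 B_{d_1\dots d_n}+\vO(k^{-8});\\
 B_{d_1\dots d_n}&=\inp{\Psi'^\co,V_{d_n}R_0(\zeta)\cdots
 R_0(\zeta)V_{d_1}\Psi^\co}.
\end{split}
\end{equation}
Here the first and the last potential stand for their truncations
$V^\sr_d$. We have $d_1\ne a$, and $d_n\ne b$ if $n\ge2$.

We write $B=B_{d_1\dots d_n}$ in momentum space. Put $d_0=a$ and
$d_{n+1}=b$. The integration variables are $\nu\in\bX_a$, $\nu'\in\bX_b$
and \emph{steps} $\eta_l\in\bX^{d_l}$, $0\le l\le n+1$. With
$p_l=k\omega+\nu+\eta_0+\dots+\eta_l$,
\begin{equation}\label{eq:B}
 B=(2\pi)^6\int\delta_0(p_{n+1}-k\omega'-\nu')\,
 \overline{\tilde G'(\nu'-\eta_{n+1})}\,\tilde G(\nu+\eta_0)\,
 \frac{\prod_{l=1}^n\tilde V_{d_l}(\eta_l)}{\prod_{l=1}^{n-1}(p_l^2-\zeta)}.
\end{equation}
Since $\norm{\partial_y^\mu G}\le C_\mu L^{3/2-|\mu|}$, Hardy's inequality
and the above operator bounds show that the restriction to
$|\nu|,|\nu'|\le1$ changes $B$ by $\vO(k^{-\infty})$. We impose this
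restriction. By \eqref{eq:FV} and Lemma \ref{lem:core}, any part of
\eqref{eq:B} is bounded by a constant times the supremum over $\nu,\nu'$
of the corresponding part of
\begin{equation}\label{eq:maj}
 \int\delta_0(p_{n+1}-k\omega'-\nu')\,\sfn(\eta_0)\,\sfn'(-\eta_{n+1})
 \prod_{l=1}^n|\eta_l|^{-2}\prod_{l=1}^{n-1}\sfr(p_l)\,
 \d\eta_0\cdots\d\eta_{n+1}.
\end{equation}

\subsection{Hard and soft steps}
Let $\cos\theta\in K$, with $K$ admissible. Fix $\kappa>0$ such that
$100\kappa$ is smaller than all $\sqrt{D_d}$ and all $1-\gamma_j$. A step
is \emph{hard} if $|\eta_l|\ge\kappa k$, and \emph{soft} otherwise. We call
$\eta_0$ and $\eta_{n+1}$ the \emph{ends}. By Lemma \ref{lem:core}
\begin{equation}\label{eq:ends}
 \int\sfn\le C,\quad\int_{|\eta|\ge\sqrt k}\sfn\le Ck^{-1/4},\quad
 \int_{\rm hard}\sfn\le Ck^{-1}.
\end{equation}

The sum of all steps has distance at least $k\sqrt{D_d}-2$ from $\bX^d$,
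for each $d$. So there must be hard steps belonging to two different
pairs. The domain of integration is therefore covered by the regions
$\Omega_{ij}$, where $0\le i<j\le n+1$ and $d_i\ne d_j$, in which $\eta_i$
and $\eta_j$ are hard and all steps between them are soft. Let $B_{ij}$ be
the part of \eqref{eq:maj} over $\Omega_{ij}$, and let
$\mathsf e\in\{0,1,2\}$ be the number of ends among $\eta_i,\eta_j$.

We write $X\lesssim Y$ if $|X|\le CL^NY$ with an absolute constant $N$.
There are at most $20$ resolvents, each costing at most $L^2$, and
$N=100$ will do in all final bounds.

\begin{lemma}\label{lem:chain}
Put $o_0=o_1=1$, $o_2=k^{-1}$ and $o_l=k^{-3/2}$ for $l\ge3$.
\begin{enumerate}[1)]
\item\label{it:c1} We have $B_{ij}\lesssim k^{-5-\mathsf e}\,o_i\,o_{n+1-j}$.
\item\label{it:c2} If $j>i+1$ and $\mathsf e\le1$, there is an extra factor
$k^{-1/2}$.
\item\label{it:c3} If $i=1$ and $\eta_0$ is restricted to be hard, or if
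$j=n$ and $\eta_{n+1}$ is restricted to be hard, there is a further factor
$k^{-1}$.
\item\label{it:c4} For $n\ge3$ the part of $B_{1n}$ with soft ends is
$\lesssim k^{-6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\bX=\bX^{d_i}\oplus\bX^{d_j}$, we can use the Dirac measure to
eliminate $\eta_i$ and $\eta_j$. The Jacobian is constant, and the product
of the weights of these two steps is $\vO(k^{-4-2\mathsf e})$. For $l<i$
the momentum $p_l$ depends only on $\eta_0,\dots,\eta_l$. For $l\ge j$ it
depends only on $\eta_{l+1},\dots,\eta_{n+1}$.

\ref{it:c1} There are $j-i-\mathsf e$ factors $\sfr(p_l)$ with
$i\le l<j$, and we bound each of them by $1/\Gamma$. Each of the $j-i-1$
soft steps in between gives $\int|\eta|^{-2}\d\eta\le Ck$. The product of
these bounds with the two weights is $\lesssim k^{-5-\mathsf e}$.

The remaining integral splits into a factor with indices below $i$ and one
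with indices above $j$. The first factor is bounded if $i\le1$. If $i\ge2$
we integrate $\eta_{i-1},\dots,\eta_2$ in this order, gaining
$C\Gamma^{-1/2}$ each time by \eqref{eq:K1}. There remains
\begin{equation}\label{eq:first}
 \int\sfn(\eta_0)\,\vK_{d_1}(p_0)\,\d\eta_0\lesssim k^{-1}.
\end{equation}
Indeed \eqref{eq:K2} applies for soft $\eta_0$, because $d_1\ne a$. Hard
$\eta_0$ contribute $\lesssim k^{-3/2}$ by \eqref{eq:K1} and
\eqref{eq:ends}. The second factor is treated in the same way from the
other end.

\ref{it:c2} Let $\Pi,\Pi'$ belong to the couple $(d_i,d_j)$, and let
$i<l<j$. After the elimination $p_{l-1}$ depends on $\eta_l$ through
$-\Pi'\eta_l\in\bX^{d_i}$, and $p_l$ through $\Pi\eta_l\in\bX^{d_j}$. The
first map is a non-zero multiple of an isometry if $d_l\ne d_j$, the second
if $d_l\ne d_i$. For $\mathsf e=0$ take $l=i+1$; both momenta carry a
factor $\sfr$, and one of the two conditions holds. For $i=0$ take $l=1$
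and use $p_1$. For $j=n+1$ take $l=n$ and use $p_{n-1}$. In each case we
integrate $|\eta_l|^{-2}$ against the chosen factor $\sfr$ by
\eqref{eq:K1}. This replaces the earlier bound $Ck/\Gamma$ by
$C\Gamma^{-1/2}$.

\ref{it:c3} This follows from \eqref{eq:ends}.

\ref{it:c4} We argue as in \ref{it:c2} with $l=2$. All steps other than
$\eta_1,\eta_n$ are soft. So $(p_1)_{d_1}$ and $(p_2)_{d_n}$ are within
$25\kappa k$ of $k\omega_{d_1}$ and $k\omega'_{d_n}$, respectively. As
$d_1\ne a$ and $d_n\ne b$, we may use \eqref{eq:K2} instead of
\eqref{eq:K1}.
\end{proof}

By the lemma every contribution to \eqref{eq:born} is $\lesssim k^{-6}$,
except for those with $n=2$, $d_1\ne d_2$ and soft ends. We denote these
\emph{principal parts} by $B^{\rm pr}_{dd'}$. The couples $(d,d')$ which
occur are precisely those of \eqref{eq:couples}.

\section{Conclusion of the proofs}\label{sec:concl}

\subsection{The Thomas peaks}
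Consider one of the couples \eqref{eq:couples}, with common particle $j$.
In the variables $p=\nu+\eta_0$ and $p'=\nu'-\eta_3$
\begin{equation}\label{eq:pr}
 B^{\rm pr}_{dd'}=(2\pi)^6s_j^{-3}\iint\overline{\tilde G'(p')}\,\tilde G(p)\,
 \frac{\tilde V^\sr_d(\eta_1)\tilde V^\sr_{d'}(\eta_2)}{p_1^2-\zeta}\,\d p\,\d p',
\end{equation}
where $p_1=kq+\Pi p+\Pi'p'$. The domain is given by $|p_a|,|p'_b|\le1$ and
$|p^a|,|p'^b|<\kappa k$. Both $\eta_1$ and $\eta_2$ are hard there, so the
fraction is $\lesssim k^{-5}$. We make four replacements, each with an
error $\lesssim k^{-6}$ for $\zeta\in\vD$.

\Step{I} By \eqref{eq:G1} we may replace $G,G'$ by $G_0,G_0'$. Note that
$|\tilde G_0(p)|\le C\sfm(p_a)\inp{p^a}^{-4}$. In particular the first
moments of $|\tilde G_0|$ and $|\tilde G'_0|$ over the domain are
$\vO(\ln k)$.

\Step{II} By \eqref{eq:FV}
\begin{equation*}
 (2\pi)^6s_j^{-3}\tilde V^\sr_d(\eta_1)\tilde V^\sr_{d'}(\eta_2)
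 =16\pi^2k^{-4}\Lambda_{dd'}\big(1+\vO((1+|p|+|p'|)/k)\big).
\end{equation*}
The bound on the first moments allows us to drop the remainder.

\Step{III} We replace $p_1^2-\zeta$ by its linearization
\begin{equation*}
 Z=k^2|q|^2+2k(q_-\cdot p+q_+\cdot p')-\zeta.
\end{equation*}
Since $|Z|\ge\Gamma/2$,
\begin{equation*}
 |(p_1^2-\zeta)^{-1}-Z^{-1}|\le C\Gamma^{-1}
 \big(1+|p^a|^2+|p'^b|^2\big)\,\sfr(p_1).
\end{equation*}
The first term in the bracket gives an error $\vO(k^{-4}\Gamma^{-2})$. For
the second we use $|p^a|^2\inp{p^a}^{-4}\le|p^a|^{-2}$ and integrate in
$p^a$ first. As $d\ne a$, the momentum $p_1$ then runs through a translate
of $\bX^{d'}$, on which $(p_1)_{d'}=(k\omega'+p')_{d'}$. As $d'\ne b$,
\eqref{eq:K2} applies and gives an error $\vO(k^{-5}\Gamma^{-1}\ln^2k)$.
The third term is symmetric.

\Step{IV} We remove the restrictions on $p$ and $p'$. The omitted parts of
$\tilde G_0$ and $\tilde G'_0$ have $L^1$-norm $\vO(1/k)$.

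\smallskip
Now insert $Z^{-1}=\i(2k)^{-1}\int_0^\infty\e^{-\i tZ/(2k)}\,\d t$. The
integrations in $p$ and $p'$ yield $G_0(-tq_-)\overline{G'_0(tq_+)}$. The
cut-off functions in this product equal $1$ for $t\le L/C$, and for larger
$t$ the product of the eigenfunctions is $\vO(\e^{-t/C})$. So the cut-offs
can be omitted. By \eqref{eq:born} we have shown that
$\vT^\co-M\lesssim k^{-6}$ on $\vD$, where
\begin{equation*}
 M(\zeta)=-8\pi^2\i\,k^{-5}\sum_{j=1}^3\Lambda_{dd'}\int_0^\infty
 \e^{\i t(\zeta-k^2|q|^2)/(2k)}\,u^\alpha(-tq_-^a)\,
 \overline{u^\beta(tq_+^b)}\,\d t.
\end{equation*}
This function satisfies the assumptions of Lemma \ref{lem:taylor}. By
\eqref{eq:ring}
\begin{equation*}
 -(4\pi)^{-1}M(k^2)=2\pi\i\,k^{-5}\sum_j\Phi_j\big(k(\cos\theta-\sfc_j)\big).
\end{equation*}
Theorem \ref{thm:main} follows from Lemmas \ref{lem:ampl} and
\ref{lem:taylor} upon taking $\delta\le\epsilon/100$.\qed

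\subsection{Non-critical angles}
Suppose $K$ contains no $\sfc_j$. Then $K$ is admissible, and
$|q_{dd'}|^2-1$ stays away from zero for all six couples. We take
$\delta=10^{-3}$, assume $\sin\theta\ge1/L$ and choose $\kappa$
sufficiently small, depending on $K$. A contribution is called
\emph{negligible} if it is $\lesssim k^{-25/4}$ on $\vD$.

By Lemma \ref{lem:chain} \ref{it:c1} and \ref{it:c2} only the following
cases need further study: $n\ge2$ with $(i,j)=(1,n)$; $n=3$ with
$(i,j)=(2,3)$ or $(1,2)$; and $n=1$.

\Step{I} Let $(i,j)=(1,n)$, and suppose first that an end is hard, say
$\eta_0$. For $n\ge3$ this part is negligible by Lemma \ref{lem:chain}
\ref{it:c2} and \ref{it:c3}. For $n=2$ we use
$\sfn(\eta_0)\le Ck^{-2}|\eta_0|^{-2}$ and integrate $\eta_0$ against
$\sfr(p_1)$ by \eqref{eq:K1}. The result is $\vO(k^{-6}\Gamma^{-1/2})$.

If both ends are soft, then $p_l=kq+\vO(\kappa k)$ for $1\le l<n$, and
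hence $\sfr(p_l)\le Ck^{-2}$. The contribution is $\vO(k^{-4-n})$, which is
negligible for $n\ge3$. For $n=2$ we have in \eqref{eq:pr}
\begin{equation*}
 (p_1^2-\zeta)^{-1}=k^{-2}(|q|^2-1)^{-1}\big(1+\vO((1+|p|+|p'|)/k)\big).
\end{equation*}
Steps I, II and IV of the previous subsection, and
$\int\tilde G_0=u^\alpha(0)$, then show that up to a negligible error
$B^{\rm pr}_{dd'}$ equals
\begin{equation*}
 b_{dd'}:=16\pi^2k^{-6}u^\alpha(0)\overline{u^\beta(0)}\,
 \frac{\Lambda_{dd'}}{|q_{dd'}|^2-1}.
\end{equation*}

\Step{II} Let $n=3$ and $(i,j)=(2,3)$; the case $(1,2)$ is symmetric.
These regions contain the classical triple collisions. By \eqref{eq:ends}
and the proof of \eqref{eq:first} we may assume that
$|\eta_0|,|\eta_4|\le\sqrt k$. It then suffices to show that
\begin{equation}\label{eq:triple}
 \int|\eta_1|^{-2}\,\sfr(p_1)\,\sfr(p_2)\,\d\eta_1\lesssim k^{-9/4}.
\end{equation}
Here $p_2=kq+\Pi\eta_1+\vO(\sqrt k)$, with $q$ and $\Pi$ belonging to
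$(d_2,d_3)$.

The part where $|p_2^2-k^2|\ge k^{5/4}$ obeys \eqref{eq:triple}, by
\eqref{eq:K2} for the pair $d_1$. It contains all $\eta_1$ if $d_1=d_2$,
and in any case all $\eta_1$ with $|\eta_1|\le k/C$. For $d_1\ne d_2$ the
part where $|p_1^2-k^2|\ge k^{5/4}$ also obeys \eqref{eq:triple}, by
\eqref{eq:K2} for the pair $d_3$.

On the remaining set we use the variable
$\mathsf v=(p_1)_{d_2}=(p_2)_{d_2}$. It satisfies
\begin{equation*}
 \big||\mathsf v-\mathsf v_l|^2-r_l^2\big|\le k^{5/4},\quad l=1,2,
\end{equation*}
for some $r_l$ independent of $\mathsf v$, where
$\mathsf v_1=((p_0)_{d_1})_{d_2}$ and $\mathsf v_2=((p_3)_{d_3})_{d_2}$.
Up to $\vO(\sqrt k)$ these centres have length of order $k$ and lie on
lines through the origin forming the angle $\theta$. Thus
$|\mathsf v_1-\mathsf v_2|\ge k/(CL)$. Subtracting the two conditions
confines $\mathsf v$ to a slab of width $CLk^{1/4}$. Each plane section
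parallel to the slab has area at most $2\pi k^{5/4}$. The set therefore has
volume $\lesssim k^{3/2}$, and it contributes
$\lesssim k^{-2}\Gamma^{-2}k^{3/2}\lesssim k^{-5/2}$ to \eqref{eq:triple}.

\Step{III} Let $n=1$ and $d=d_1\in\{b,c\}$. The ends cannot both be soft.
The part where both are hard is $\lesssim k^{-7}$ by Lemma \ref{lem:chain}
\ref{it:c1} and \ref{it:c3}.

If $\eta_2$ is soft we eliminate $\eta_0$ and $\eta_1$. With $q=q_{ad}$ and
$p'=\nu'-\eta_2$, they equal $k(q-\omega)$ and $k(\omega'-q)$ up to
$\vO(1+|p'|)$. We replace $G'$ by $G'_0$ and insert \eqref{eq:G2} and
\eqref{eq:FV}. Since $\int\tilde\chi_0=1$ and $|q-\omega|^2=|q|^2-1$, the
result is $-b_{ad}$ with an error $\lesssim k^{-13/2}$. If $\eta_0$ is
soft, then necessarily $d=c$, and the same computation gives $-b_{cb}$.

\smallskip
With the signs in \eqref{eq:born}, we have shown that
$\vT^\co+\sum_{d\ne d'}b_{dd'}$ is negligible. Since
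$L^{100}k^{-25/4}\le k^{-49/8}$, Theorem \ref{thm:fixed} follows from Lemma
\ref{lem:ampl} and from Lemma \ref{lem:taylor} with a constant
function $M$.\qed

\appendix
\section{Proof of Lemma \ref{lem:transport}}\label{sec:app}

By \eqref{eq:ray} the integral $w=\vG F$ and its derivatives converge in
$L^2(\bX^a)$. We have weakly
\begin{equation*}
 \tfrac{\d}{\d t}\,\e^{-\i th}F(y-2t\xi,\xi)
 =-\i(h+2\xi\cdot p_a)\,\e^{-\i th}F(y-2t\xi,\xi).
\end{equation*}
Integration shows that $w$ lies in the domain of $h$ and solves the
equation. The assertion on $hw$ follows from the equation once we know that
$kw\in S^{m-1}$.

\Step{I} For every $n$ there is $N$ such that for real or complex smooth
$g$
\begin{equation}\label{eq:HS}
 \norm{\inp z^ng(h)\inp z^{-n}}
 \le C\max_{l\le2N}\sup_\lambda\,\inp\lambda^l|g^{(l)}(\lambda)|.
\end{equation}
This standard bound follows from the Helffer--Sj\"ostrand formula
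\cite[Appendix C]{DG}, since an $l$-fold commutator of $(h-\zeta)^{-1}$
with components of $z$ is $\vO(\inp\zeta^{l/2}|\Im\zeta|^{-l-1})$. We claim
that for smooth vector-valued functions $Y$
\begin{equation}\label{eq:osc}
 \Big\|\inp z^n\int_0^\infty\e^{-\i th}Y(t)\,\d t\Big\|
 \le C\sum_{l\le2N}\int_0^\infty\norm{\inp z^n(t\partial_t)^lY(t)}\,\d t.
\end{equation}
By a dyadic partition of unity we may assume that $Y$ is supported in
$[T,4T]$ for some $T>0$. Integration by parts gives
\begin{equation*}
 \int\e^{-\i th}Y\,\d t=\int g_t(h)(1-T^2\partial_t^2)^NY\,\d t,\quad
 g_t(\lambda)=\e^{-\i t\lambda}(1+T^2\lambda^2)^{-N}.
\end{equation*}
For $l\le2N$ we have
$|g_t^{(l)}(\lambda)|\le CT^l\inp{T\lambda}^{-2N}\le C|\lambda|^{-l}$,
uniformly in $T$. Since $0$ is isolated in the spectrum of $h$, we can use
a fixed cut-off to make $g_t$ equal to $1$ near $0$ without changing
$g_t(h)$. Then \eqref{eq:HS} applies uniformly, which proves
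\eqref{eq:osc}.

\Step{II} Take
$Y(t)=\partial_y^\mu\partial_\xi^{\mu'}\big[F(y-2t\xi,\xi)\big]$. By
\eqref{eq:ray} we have $kt\le4\rho(y-2t\xi)$, and therefore
\begin{equation*}
 \norm{\inp z^n(t\partial_t)^lY(t)}\le Ck^{-|\mu'|}(\rho+kt)^{-m-|\mu|}.
\end{equation*}
Now \eqref{eq:osc} gives the bounds \eqref{eq:symb} of the class $S^{m-1}$
for $kw$, in the case of no factor $A^a$.

\Step{III} Choose $C_0$ such that $h_1=h+C_0\ge1$. The operator
$\inp z^nh_1^{-1}\inp z^{-n}$ maps $L^2$ into $H^2$. The iterated
commutators of $h_1$ with $A^a$ are linear combinations of $(p^a)^2$ and
$|z|^{-1}$. Commuting $(A^a)^l$ through $h_1^{-1}$ we thus get
\begin{equation*}
 \norm{\inp z^n(A^a)^{l+1}v}
 \le C\sum_{l'\le l}\norm{\inp z^{n+1}(A^a)^{l'}h_1v}.
\end{equation*}
We apply this to the derivatives of $w$, using
$h_1w=F+(C_0-2\xi\cdot p_a)w$. Suppose $kw$ obeys the bounds of $S^{m-1}$
with up to $l$ factors $A^a$. Then $h_1w$ obeys the same bounds. Hence one
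more factor $A^a$ on $kw$ costs at most a factor $k$, as allowed in
\eqref{eq:symb}. Induction on $l$ completes the proof.\qed

\end{document}
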